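\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ti}{\mathrm{T_{in}}}
\newcommand{\ts}{\mathrm{T}_*}
\newcommand{\tc}{\mathrm{T}_\circ}
\newcommand{\tf}{\mathrm{T_{fin}}}
\newcommand{\mf}{m_{\mathrm{fin}}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
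\newcommand{\jump}[1]{[\![#1]\!]}

\title{The optimal regularity of classical Euler flows\\ that generate the Guderley imploding shock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how smooth shock-free radial data for the compressible Euler equations can be if they are to form a single shock and then coincide exactly with Guderley's implosion. The answer is $C^{\kk}$ with
$\kk=\frac{1+\sqrt{13}}2=2.3027\ldots$, in dimensions two and three and for every $\gamma\in(1,3]$. We construct such data in the endpoint space $C^{2,\kk-2}$, and we prove that none exist in any smaller H\"older space. In particular, $C^2$ data can generate the Guderley shock and $C^3$ data cannot. The best regularity previously known was $C^{1,\frac13}$, due to Cialdea, Shkoller and Vicol.
\end{abstract}

\tableofcontents

\section{Introduction}

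Guderley's converging shock \cite{Gu} is the basic example of an implosion in gas dynamics. A spherical or cylindrical front moves into cold gas at rest, strengthens self-similarly, and reaches the origin with infinite speed. Jang, Liu and Schrecker constructed this solution for $1<\gamma\le3$ \cite{JLS1} and continued it past the collapse \cite{JLS2}. Cialdea \cite{Ci} recently proved its nonlinear stability under radial perturbations, for $d=3$ and $\gamma\le\frac53$. In these works the shock is present from the start.

Cialdea, Shkoller and Vicol \cite{CSV} showed that the shock can be created by the flow. They constructed $C^{1,\frac13}$ data which form a preshock, develop a shock, and agree exactly with Guderley's solution after a finite time. To our knowledge no smoother data are known, and it is stated in \cite{ChSV,CCSV} that $C^2$ data are impossible. This raises the following question.

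\begin{quote}
\emph{How smooth can shock-free data be, if their evolution is to agree exactly with the Guderley solution from some time on?}
\end{quote}

We answer it completely in the class of regular shock solutions used in \cite{CSV}. The threshold is the positive root of $\kk(\kk-1)=3$, and it is attained. Since $\kk>2$, the statement about $C^2$ data fails in general, although it is correct when the preshock is the generic cubic one.

The development of a weak shock from a cubic preshock was studied in \cite{Le,Yi,ChLi,BDSV}. The weak singularities that it sends along the other characteristic families were described in \cite{BDSV}, and they are the source of the obstruction found here. Preshocks with other cusp exponents were constructed in \cite{NRSV,NSV} and are also discussed in \cite[Section 2]{CSV}.

\subsection{The Euler equations}
We consider
\begin{equation}\label{euler}
\p_t\rho+\operatorname{div}(\rho u)=0,\quad
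\p_t(\rho u)+\operatorname{div}(\rho u\otimes u+pI)=0,\quad
\p_tE+\operatorname{div}((E+p)u)=0
\end{equation}
in $\mathbb R^d$, with $p=(\gamma-1)(E-\frac12\rho|u|^2)$. All flows are radial, and from now on $u$ is the radial velocity. We set
\[
\alpha=\tfrac{\gamma-1}2,\qquad b=e^{S/2}=(\gamma p\rho^{-\gamma})^{1/2},\qquad c=\alpha\sigma=\rho^\alpha b,\qquad w=u+\sigma,\qquad z=u-\sigma .
\]
The $1$- and $3$-characteristics have speeds $u-c$ and $u+c$. The gas is \emph{hot} where $p>0$ and \emph{cold} where $p=0$. H\"older spaces are understood locally.

\subsection{Regular shock solutions}
For a front $r=\s(t)$, the sign $+$ denotes the exterior side (\emph{behind} the shock), the sign $-$ denotes the interior side (\emph{ahead} of it), and $\jump f=f^+-f^-$. The following definition is that of \cite{BDSV,CSV}, with the behavior at the front made explicit.

\begin{definition}\label{def}
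A \emph{regular shock solution} on $[\ti,T]$ is a radial weak solution of \eqref{euler} with $\rho>0$, $p\ge0$ and $u,c$ bounded, together with a time $\ts\in(\ti,T)$ and a positive front $\s\in C[\ts,T]\cap C^1(\ts,T]$, such that:
\begin{itemize}
\item $(u,\rho,p)$ is $C^1$ off the closed front, and for $t>\ts$ it is $C^1$ up to the front from each side;
\item $(u,\rho,p)$ is continuous at the \emph{preshock} $P=(r_*,\ts)$, where $r_*=\s(\ts)$;
\item for $t>\ts$ the Rankine--Hugoniot conditions hold, together with the Lax conditions
\begin{equation}\label{lax}
(u-c)^+<\dot\s<(u-c)^-,\qquad \dot\s<u^+ .
\end{equation}
\end{itemize}
\end{definition}

\subsection{Guderley's imploding shock}
Let $d\in\{2,3\}$ and $\gamma\in(1,3]$. By \cite{JLS1} there are $\lambda>1$ and a solution of \eqref{euler} for $t<0$, with a Lax front $\g(t)=(-t)^{1/\lambda}$, such that $(u,\rho,b)=(0,1,0)$ for $r<\g(t)$ and
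\[
(u,c,\rho)=\big(r^{1-\lambda}\bar U(\xi),\ r^{1-\lambda}\bar C(\xi),\ \bar R(\xi)\big),\qquad \xi=\tfrac{r^\lambda}{-t}>1 .
\]
The profiles are smooth and bounded on $[1,\infty)$, and $\bar C,\bar R>0$. We fix one such solution. The point $\xi=1$ is a regular point of the profile equations, so the exterior flow extends slightly across $\g$ as a smooth solution. We denote this extended exterior flow by $\mathcal U_G$, and its components by a subscript $G$.

\subsection{Statement of the main theorems}
Throughout the paper
\begin{equation}\label{exponents}
\kk=\tfrac{1+\sqrt{13}}2,\qquad q=\kk-1,\qquad \theta=\kk-2=0.3027\ldots,\qquad\text{so that}\quad \kk q=3,\quad q\theta=3-2q .
\end{equation}

\begin{theorem}[Existence at the threshold]\label{thm:main}
Let $d\in\{2,3\}$, $\gamma\in(1,3]$ and $\tf<0$. There are times $\ti<\ts<\tf$ and radial data $(u,\rho,b)\in C^{2,\theta}$ at time $\ti$, equal to $(0,1,0)$ for $r\le\g(\tf)$, which generate a regular shock solution on $[\ti,0)$ with the following properties.
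\begin{enumerate}
\item \textsl{Classical evolution.} The solution is $C^{2,\theta}$ for $\ti\le t<\ts$.
\item \textsl{Preshock.} Near $r_*$ we have $|z(r,\ts)-z(r_*,\ts)|\asymp|r-r_*|^{1/\kk}$, while $\p_rw$ and $\p_rS$ stay bounded near $P$ off the front.
\item \textsl{Shock development.} For $t>\ts$ the front is $C^\infty$, and so is the solution on each side.
\item \textsl{Exact matching.} For $\tf\le t<0$ the solution is the Guderley solution.
\item \textsl{Uniqueness.} Every regular shock solution with the same data has the same preshock $P$. If its derivatives $\p_rw$ and $\p_rS$ are bounded near $P$ off its front, it coincides with the solution above.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}
Suppose that a regular shock solution on $[\ti,\tf]$ equals the Guderley solution at time $\tf<0$. Then its initial data $(u,\rho,p)$ do not belong to $C^{2,\theta'}$ for any $\theta'>\theta$.
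\end{theorem}

\begin{remark}[\textsl{Comparison with \cite{CSV}}]
Theorem~\ref{thm:main} has the same range of $d$ and $\gamma$ as the main theorem of \cite{CSV}, and the same exact matching. The cusp exponent is $1/\kk$ in place of $\frac13$. The bounds assumed in item 5 are among the hypotheses of the uniqueness lemma in \cite{CSV}. As in that paper, the solution can be continued to all $t>0$ by the reflected shock of \cite{JLS2}. Our proofs use no result from \cite{CSV}.
\end{remark}

\begin{remark}[\textsl{Scope of the obstruction}]
Theorem~\ref{thm:sharp} assumes nothing about the shape of the preshock and no derivative bounds near it. It concerns solutions with a single front that agree with Guderley's solution in all of space. We do not decide whether $C^\infty$ data can approach the Guderley solution asymptotically, or match it only near the point of collapse.
\end{remark}

\section{Strategy of the proof}\label{sec:strategy}

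The exponent can be guessed from the Burgers equation. For $2<k\le3$, the $C^k$ data $-x+\operatorname{sgn}(x)|x|^k$ produce a shock of strength $s^{1/(k-1)}$ at time $s$ after its birth, and no $C^k$ data produce slower growth. In gas dynamics the entropy jump is the cube of the strength. The final entropy is smooth, so the initial entropy must contain a singularity of order $3/(k-1)$ that cancels this jump. The two orders are equal when $k=\kk$.

\paragraph{Step 1: From the Guderley shock to a weak shock.}
We follow the backward approach of \cite{CSV}: prescribe the front through its Mach number, invert the Rankine--Hugoniot conditions, and solve for the gas ahead. We reduce the strength in finitely many steps. Each is so short that it is a small perturbation of a planar shock.

\paragraph{Step 2: From a weak shock to $C^{2,\theta}$ data.}
As in \cite{CSV}, a compression wave is placed behind the front so that the preshock is two-sided. We tune it to give a strength of order $s^{1/q}$. We work in two characteristic labels, a classical device \cite{CF} that was applied to shock development in \cite{ChLi}, and there the solution is $C^{2,\theta}$ through the preshock. The main point is a cancellation in the $3$-wave, \eqref{cancel} below, without which the data would not be $C^2$.

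\paragraph{Step 3: Optimality.}
We show that $C^{2,\theta}$ data form a cusp at least as sharp as $|r-r_*|^{1/\kk}$. The front must absorb this cusp, which bounds the entropy production from below.

\medskip
We use three classical facts.
\begin{itemize}
\item[(H1)] A quasilinear symmetric hyperbolic system with smooth data on a spacelike curve has a unique smooth solution near the curve. On compact parts of its domain of determinacy, a smooth solution persists under perturbations of the data, the curve and the coefficients that are small in a high $C^n$ norm \cite{Ka}.
\item[(H2)] In hot gas away from $r=0$, radial $C^1$ data have a local $C^1$ solution, which is unique in its domain of determinacy \cite{LY}.
\item[(H3)] Let an entropy solution and a Lipschitz solution of \eqref{euler} take values in a compact set of hot states. If they agree on a ball at some time, they agree in a cone above that ball \cite[Chapter 5]{Da}.
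\end{itemize}

\section{The Euler equations in characteristic coordinates}

\subsection{The mass coordinate}
Let $m=\int_0^r\rho\,\varrho^{d-1}d\varrho$. We use $(m,t)$ as independent variables, so that $\p_t$ is the derivative along particle paths, and we write the front as $m=\mm(t)$. By \eqref{lax}, $\dot\mm<0$. Hence each particle meets the front at most once, and on each side $b$ depends only on $m$. We let $\mf$ be the mass inside $r=\g(\tf)$, and $S_G(m)$ the entropy of $\mathcal U_G$.

Once $S(m)$ is given, the quantities
\[
A=\frac1{r^{d-1}\rho c},\qquad F_\pm=\pm\frac{\sigma}{2\gamma}S'(m)-(d-1)\frac{ucA}{r}
\]
are functions of $(m,r,w,z)$, and $A_z=-A_w>0$. In hot gas the Euler equations read
\begin{equation}\label{lag}
dr=u\,dt+cA\,dm,\qquad w_m+Aw_t=F_+,\qquad z_m-Az_t=F_- .
\end{equation}
The $1$- and $3$-characteristics have speeds $dm/dt=\mp1/A$, and $-1/A^+<\dot\mm<-1/A^-$.

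We will rescale $(t,m,r)$ by a factor $\delta^{-1}$ about a point with $r>0$, keeping the same letters. This preserves \eqref{lag}, except that the explicit $r$ in $A$ and $F_\pm$ still means the physical radius, and the last term of $F_\pm$ acquires a factor $\delta$. Thus $A_r=O(\delta)$, while $F_\pm$ and its derivatives in $(r,w,z)$ are $O(\vartheta)$, where
\[
\vartheta=\delta+\sup|S'| .
\]

\subsection{The Rankine--Hugoniot conditions}
Given a hot exterior state and a speed $\dot\s$, put
\[
g=\frac{u^+-\dot\s}{c^+},\qquad \chi=\frac{1-g}{1+g},\qquad \mu=\sqrt{\alpha/\gamma}.
\]
The nontrivial solution of the jump conditions is
\begin{equation}\label{RH}
p^-=\frac{\gamma g^2-\alpha}{1+\alpha}\,p^+,\qquad
\rho^-=\frac{(1+\alpha)g^2}{1+\alpha g^2}\,\rho^+,\qquad
u^-=u^++\frac{1-g^2}{(1+\alpha)g}\,c^+ .
\end{equation}
It is a Lax shock with $p^-\ge0$ exactly when $\mu\le g<1$. Guderley's shock has $g=\mu$. Expanding at $\chi=0$ gives the usual weak shock relations
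\begin{equation}\label{weak}
\jump z=-c^+\chi\,\phi_1(\chi),\quad \jump w=c^+\chi^3\phi_2(\chi),\quad \jump S=\chi^3\phi_3(\chi),\quad \jump A=-A^+\chi\,\phi_4(\chi),
\end{equation}
where the $\phi_i$ are smooth, $\phi_1(0)=\frac8{1+\alpha}$, $\phi_3(0)>0$ and $\phi_4(0)=4$.

\subsection{Two characteristic labels}
Let $x$ be constant on $1$-characteristics and $y$ on $3$-characteristics. Set $X=(t,m,r,w,z)$, and define $\Phi=(J,Z)$ and $\Psi=(N,W)$ by
\begin{equation}\label{forms}
2J\,dx=dt+A\,dm,\quad Z\,dx=dz-F_-dm,\quad 2N\,dy=dt-A\,dm,\quad W\,dy=dw-F_+dm .
\end{equation}
Thus $z_t=Z/(2J)$ and $w_t=W/(2N)$, and \eqref{lag} becomes
\begin{align}
X_x&=\big(J,\ J/A,\ (u+c)J,\ F_+J/A,\ Z+F_-J/A\big),\label{Xx}\\
X_y&=\big(N,\ -N/A,\ (u-c)N,\ W-F_+N/A,\ -F_-N/A\big).\label{Xy}
\end{align}
For a function $\varphi(m,r,w,z)$ these equations give $N\varphi_x+J\varphi_y=A\,\D\varphi$, where
\[
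\D\varphi=A^{-1}\big(\varphi_zZN+\varphi_wWJ+2u\varphi_rJN\big).
\]
Note that $\D$ contains no $m$-derivative. Cross-differentiating the $t,m,w,z$ components, we obtain
\begin{equation}\label{PQ}
\Phi_y=\cP:=\big(\tfrac12\D A,\,-\D F_-\big),\qquad \Psi_x=\cQ:=\big(\tfrac12\D A,\,\D F_+\big).
\end{equation}
These are the variational equations of the characteristic flows, so they hold for $C^1$ solutions. In particular, where $w_t$ and $S'$ are bounded, $\Phi$ solves a linear system along $1$-characteristics, of the form
\begin{equation}\label{JZ}
\frac{dJ}{dt}=\frac{A_z}{2A}Z+O(1)J,\qquad \frac{dZ}{dt}=O(1)Z+O(1)J .
\end{equation}
Conversely, a solution of \eqref{Xx}--\eqref{Xy} with $J,N>0$ is locally a solution of \eqref{lag}.

Consider a domain $D=\{x_0\le x\le x_1,\ -1\le y\le Y(x)\}\subset[-2,2]^2$ with $Y$ continuous and monotone. Assume that its right boundary is a continuous graph $x=\mathsf X(y)$. We prescribe
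\begin{equation}\label{data}
X=X_0(y),\ \Psi=\Psi_0(y)\ \text{ on }x=\mathsf X(y),\qquad
J=J_0(x)+K(x)N,\ Z=Z_0(x)\ \text{ on }y=Y(x).
\end{equation}

\begin{lemma}[Existence]\label{lem:exist}
Work in rescaled variables, with $S\in C^2$. Let the data \eqref{data} be continuous and bounded by $M$, let $|Z_0|+|W_0|+\vartheta\le M\eps$, and let $(w,z,S)$ on the right boundary be within $M\eps$ of a fixed hot state. If $\eps$ is small in terms of $M$ and this state, then \eqref{Xx}, \eqref{PQ}, \eqref{data} have a unique continuous solution on $D$. Its $(w,z,S)$ stay within $C\eps$ of that state, and
\[
|J|\le C,\qquad |N-N_0(y)|\le C\eps,\qquad |Z-Z_0(x)|+|W-W_0(y)|\le C\vartheta .
\]
Suppose also that, apart from finitely many $y$, the functions $X_0,\mathsf X$ are $C^1$ and $X_0'$ equals $\mathsf X'$ times the right side of \eqref{Xx} plus the right side of \eqref{Xy}. Then \eqref{Xy} holds in $D$.
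\end{lemma}

\begin{proof}
Integrate $\Phi$ downward from the top and $(X,\Psi)$ leftward from the right boundary, and insert the integral for $N$ into the boundary condition for $J$. Under the stated bounds, the integrands for $Z,W$ are $O(\vartheta)$, and those for $J,N,w,z$ are $O(\eps)$. So the Picard iteration preserves these bounds. All integrals run over points with larger $x+y$, so the iteration contracts in the norm $\sup e^{\Lambda(x+y)}|\cdot|$ for large $\Lambda$.

Write \eqref{Xx} and \eqref{Xy} as $X_x=V^+(X,\Phi)$ and $X_y=V^-(X,\Psi)$. We have the algebraic identity
\[
V^+_XV^-+V^+_\Phi\cP=V^-_XV^++V^-_\Psi\cQ .
\]
Its $t,m,w,z$ components are the relations that define $\cP$ and $\cQ$. Its $r$ component reduces to $\D(cA)=Nu_x-Ju_y$, and both sides of this equal $\frac12(ZN-WJ)-2(d-1)ucJN/r$. Now $X$ solves an ODE in $x$ that is $C^1$ in the parameter $y$, and the identity gives $\p_x(X_y-V^-)=V^+_X\,(X_y-V^-)$. By hypothesis $X_y-V^-$ vanishes on the right boundary, so it vanishes in $D$.
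\end{proof}

\begin{lemma}[Regularity]\label{lem:reg}
Let $S\in C^{2,\theta}$. Let $(X,\Phi,\Psi)$ be a bounded continuous solution of \eqref{Xx}--\eqref{PQ}, with values in a compact set of hot states, on a region between two monotone curves. Suppose that each vertical section has an endpoint $(x,Y(x))$ and each horizontal section has an endpoint $(\mathsf X(y),y)$, with $Y,\mathsf X\in C^\theta$. Let $\Phi_0(x)$ and $\Psi_0(y)$ be the values of $\Phi$ and $\Psi$ at these endpoints. Assume that $Y,\mathsf X,\Phi_0,\Psi_0$ are $C^1$ off finitely many points, and that
\begin{equation}\label{traces}
\Phi_1=\Phi_0'-Y'\cP,\qquad \Psi_1=\Psi_0'-\mathsf X'\cQ
\end{equation}
extend to $C^\theta$ functions of $x$ and $y$ respectively. Then $\Phi,\Psi\in C^{1,\theta}$ and $X\in C^{2,\theta}$, up to the boundary.
\end{lemma}

\begin{proof}
On each vertical line $\Phi$ solves a linear ODE. Its coefficients depend only on $(X,\Psi)$, so by \eqref{Xx} and \eqref{PQ} they are $C^1$ in $x$. Hence $\Phi_x$ exists, equals $\Phi_1$ at $y=Y(x)$, and solves
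\begin{equation}\label{second}
\p_y\Phi_x=\cP_\Phi\Phi_x+\cP_XV^++\cP_\Psi\cQ .
\end{equation}
It is therefore bounded, and it extends continuously across the exceptional lines. The same holds for $\Psi_y$. So $(X,\Phi,\Psi)$ is Lipschitz. The coefficients of \eqref{second} involve at most two derivatives of $S$, so they are $C^\theta$. Comparing \eqref{second} on two nearby lines by Gr\"onwall's inequality gives $\Phi_x\in C^\theta$, and likewise $\Psi_y\in C^\theta$. The remaining derivatives are given by the equations.
\end{proof}

Repeating this differentiation shows that the solution is $C^\infty$ wherever it depends only on smooth data and smooth $S$.

\section{From the Guderley shock to a weak shock}

Call a solution on $(T',0)$, with $T'<\tf$, a \emph{backward extension} if it has the following properties. It has a single smooth Lax front and is $C^\infty$ up to the front on each side. It equals $\mathcal U_G$ behind the front, and equals the Guderley solution for $t\ge\tf$. For $t<\tf$ it is in the rest state $(0,1,0)$ for $m\le\mf$, and it is hot for $m>\mf$.

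\begin{prop}\label{prop:weak}
For every small $\eps>0$ there are a backward extension and a time $\tc\in(T',\tf)$, as close to $\tf$ as we wish, such that $\chi(\tc)=\eps$.
\end{prop}

Given a function $g(t)$, we obtain the front from
\begin{equation}\label{front}
\dot\s=u_G(\s,t)-g(t)\,c_G(\s,t),\qquad \s(\tf)=\g(\tf),
\end{equation}
and the traces ahead of it from \eqref{RH}. By \eqref{lax} the front is spacelike for the gas ahead, so it remains to solve a Cauchy problem. All fronts below stay in a fixed small neighborhood of $(\g(\tf),\tf)$, on which $\mathcal U_G$ ranges over a compact set of hot states.

\begin{lemma}[Leaving the cold gas]\label{lem:cold}
There is a backward extension.
\end{lemma}

\begin{proof}
Let $\gamma g^2-\alpha$ equal $e^{-2/(\tf-t)}$ for $t<\tf$, and $0$ for $t\ge\tf$. Then $\s=\g$ for $t\ge\tf$. Near $\tf$ write the front as $t=\tau(m)$. The traces $r,u,\rho,b$ ahead of it are smooth functions of $m$, and $b(m)$ vanishes exactly for $m\le\mf$.

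Since $\rho^{-1}=r^{d-1}r_m$, the momentum equation $u_t=-r^{d-1}p_m$ has the form
\[
r_{tt}=b^2H(r,r_m)\,r_{mm}+b\,G(m,r,r_m),
\]
with $H>0$ and $G$ smooth. Introduce unknowns $\ell,n,\pi$ that stand for $r_m,u_m,b\,r_{mm}$. Put $B(m,r,\ell,\pi)=b(H\pi+G)$, and consider
\begin{gather*}
r_t=u,\qquad u_t=B,\qquad \ell_t=n,\qquad H\pi_t=bHn_m,\\
n_t=bH\pi_m+B_m+\ell B_r+(H_\ell\pi+G_\ell)\pi .
\end{gather*}
This system is symmetric hyperbolic even where $b=0$. On the front we take $\ell=1/(r^{d-1}\rho)$, and we define $n,\pi$ by
\[
\frac{du}{dm}=n+\tau'B,\qquad b\,\frac{d\ell}{dm}=\pi+\tau'bn .
\]
Since $b(\mf)=0$, near $\mf$ these equations are solvable and the front is spacelike. So (H1) gives a smooth solution near $(\mf,\tf)$.

The quantities $\pi-b\ell_m$, $r_m-\ell$ and $u_m-n$ vanish on the front, where $dr/dm=\ell+\tau'u$. The first is constant in $t$. The other two then satisfy $(r_m-\ell)_t=u_m-n$ and $(u_m-n)_t=B_r(r_m-\ell)$. Hence all three vanish, and we have a solution of the Euler equations. For $m\le\mf$ we have $u_t=0$, so it is the rest state there. For $T'$ close to $\tf$ it covers the region between $m=\mf$ and the front.
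\end{proof}

\begin{lemma}[One step]\label{lem:step}
Let $\mu<g_0<g_1<1$. There is $\eta_0>0$ with the following property. Suppose that a backward extension has $g(T_1)\in[g_0,g_1]$, and let $|g'-g(T_1)|\le\eta_0$. Then for all small $\delta$ there is a backward extension on $(T_1-2\delta,0)$ that agrees with the given one for $t\ge T_1$ and has $g=g'$ for $t\le T_1-\delta$.
\end{lemma}

\begin{proof}
Rescale by $\delta$ about the point of the front at time $T_1$. As $\delta\to0$, the given solution converges smoothly on bounded sets to a planar shock. This consists of two constant states and a front $m=-Vt$, where $V>a:=1/A^-$. Let $\omega$ be a smooth cutoff equal to $0$ on $[0,\infty)$ and to $1$ on $(-\infty,-1]$. Replace $g$ by $(1-\omega)g+\omega g'$ in \eqref{front} and \eqref{RH}.

Let $\mathcal R$ be the part of $\{-2\le t\le0,\ m\ge-3a\}$ that lies ahead of the front. For the planar shock, $\mathcal R$ is determined, with room to spare, by the part $-3\le t\le L$ of the front, where $L=6a/(V-a)$. On this part the new front and traces differ from the planar ones by $O(\eta_0)+o(1)$ in each $C^n$ norm, and the equations differ by $O(\delta)$. By (H1), the new Cauchy problem has a smooth solution on $\mathcal R$ once $\eta_0$ and then $\delta$ are small. The planar shocks that can occur form a compact family, so $\eta_0$ depends only on $g_0,g_1$ and $\mathcal U_G$.

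Points with $t\ge0$, and points of $\mathcal R$ near $m=-3a$, depend only on the unchanged part $t\ge0$ of the front. There the new solution agrees with the old one, so the two glue smoothly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Lemma~\ref{lem:cold} gives a time near $\tf$ at which $g=g_0$ is slightly larger than $\mu$. Take $g_1=\frac{1-\eps}{1+\eps}$. Finitely many applications of Lemma~\ref{lem:step} raise $g$ to $g_1$, and each takes as little time as we wish.
\end{proof}

\section{From a weak shock to \texorpdfstring{$C^{2,\theta}$}{C(2,theta)} initial data}\label{sec:birth}

\begin{prop}\label{prop:birth}
Let $\eps$ be small, depending only on $\mathcal U_G$ and $\tf$. Then the solution of Proposition~\ref{prop:weak} can be modified for $t<\tc$ so that it has properties 1--4 of Theorem~\ref{thm:main}, for suitable $\ti<\ts<\tc$.
\end{prop}

We call the solution of Proposition~\ref{prop:weak} the \emph{old} solution, and we rescale by $\delta$ about the point $Q$ of its front at time $\tc$. We take $\delta\le\eps^4$ so small that, on a large fixed ball, the old solution is within $O(\eps^4)$ of a planar shock in $C^2$. Constants in $O(\cdot)$ do not depend on $\eps$ or $\delta$.

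\subsection{The region behind the front}
By \eqref{Xx}--\eqref{Xy}, a curve $y=\beta(x)$ with $\beta'>0$ satisfies
\begin{equation}\label{curve}
\chi=\frac{J}{\beta'N},\qquad \frac{dt}{dx}=(1+\chi)\beta'N,\qquad \frac{dm}{dx}=-\frac{(1-\chi)\beta'N}{A}.
\end{equation}
Label the characteristics of $\mathcal U_G$ so that the old front is the diagonal $y=x$, with $N=1$ on it and $Q=(1,1)$. On the diagonal, write $J=\chi^\circ(x)$ and $Z=Z^\circ(x)$. Then $\chi^\circ-\eps$ and $Z^\circ$ are $O(\eps^4)$ in $C^1$. On the line $x=1$ we have $N=1+O(\eps^4)$ and $W=O(\eps^4)$.

Fix functions $\beta,f,\omega$, smooth on $(0,1]$, with $\beta'>0$, $f'\ge0$ and
\[
(\beta,f,\omega)=(x^q,x,0)\ \text{ on }[0,\tfrac14],\qquad (\beta,f,\omega)=(x,1,1)\ \text{ on }[\tfrac34,1].
\]
Put $\chi=f\chi^\circ$, and let $\kappa$ be the value of $4c^+/(1+\alpha)$ at $Q$. We apply Lemma~\ref{lem:exist} on
\[
D^+=\{0\le x\le1,\ -1\le y\le\beta(x)\},
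\]
with entropy $S_G$, with the data of $\mathcal U_G$ on $x=1$, and with
\begin{equation}\label{top}
J=\chi\beta'N,\qquad Z=Z_0:=-\kappa\eps f'+\omega Z^\circ\qquad\text{on }y=\beta(x).
\end{equation}
Here $\vartheta=O(\eps^4)$, so the solution satisfies
\begin{equation}\label{behind}
N=1+O(\eps),\qquad Z=-\kappa\eps f'(x)+O(\eps^4),\qquad W=O(\eps^4).
\end{equation}
By uniqueness it equals $\mathcal U_G$ for $x\ge\frac34$. The image of $y=\beta(x)$ is our new front. By \eqref{curve} its strength is $\chi$, and it agrees with the old front near $Q$. The preshock $P$ is the image of $(0,0)$. A star denotes values at $P$; thus $J_*=0$ and $Z_*=-\kappa\eps$.

Let $\Sy^\nu$ be the class of smooth functions on $(0,\frac18]$ with $|\varphi^{(j)}(x)|\le C_jx^{\nu-j}$ for all $j$. These constants may depend on $\eps$ and $\delta$. A change of variable $x\mapsto x^a(c_0+\Sy^1)$, with $a,c_0>0$, turns $\Sy^\nu$ into $\Sy^{\nu/a}$. For noninteger $\nu>0$, an element of $\Sy^\nu$ extended by zero is of class $C^\nu$.

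\begin{lemma}\label{lem:symbol}
All derivatives $(x\p_x)^i\p_y^l(X,\Phi,\Psi)$ are bounded on $D^+$. Consequently, along the front,
\begin{equation}\label{symbol}
X^+-X_*,\ \Psi^+-\Psi_*\in\Sy^1,\qquad \Phi^+-\Phi_*\in\Sy^q,\qquad m_*-m\in x^q(c_0+\Sy^1),\quad c_0>0 .
\end{equation}
\end{lemma}

\begin{proof}
The equations express $\p_y^l(X,\Phi)$ through $y$-derivatives of lower order, and $\p_y^l\Psi$ solves a linear ODE in $x$ with smooth data at $x=1$. This gives the case $i=0$ by induction on $l$.

Assume the bounds for all orders less than $i$ and all $l$. The equations for $X_x$ and $\Psi_x$ bound $(x\p_x)^i\p_y^l(X,\Psi)$. Applying the tangential field $x\p_x+x\beta'\p_y$ to \eqref{top} $i$ times bounds $(x\p_x)^i\Phi$ on the top boundary. This derivative solves a linear ODE in $y$ with bounded coefficients, so it is bounded on $D^+$. Its $y$-derivatives are then bounded by \eqref{PQ}.

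It follows that the traces of $X$ and $\Psi$ have derivatives in $\Sy^0$. The rest of \eqref{symbol} follows from \eqref{top} and \eqref{curve}.
\end{proof}

\subsection{The region ahead of the front}
Define the traces ahead of the new front by \eqref{RH}. Define the entropy $S^-(m)$ to be $S_G$ for $m\ge m_*$, to be $S_G-\jump S$ for $m(Q)\le m<m_*$, and to be the old entropy for smaller $m$. By \eqref{weak}, $\jump S\in\Sy^3$ as a function of $x$. By \eqref{symbol} it lies in $\Sy^{3/q}=\Sy^{\kk}$ as a function of $m_*-m$. Therefore
\begin{equation}\label{Sreg}
S^-\in C^{2,\theta}.
\end{equation}
Moreover $\chi\le C\eps x$ and $\beta'\ge x^{q-1}/C$, so $\chi^2/\beta'=O(\eps^2)$. Along the front, \eqref{weak} and \eqref{behind} now give
\begin{equation}\label{small}
\frac{d\jump S}{dm}=O(\eps^3),\qquad \frac{d\jump w}{dy}=O(\eps^3),\qquad \frac{d\jump z}{dx}=-2\kappa\eps f'+O(\eps^2).
\end{equation}

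To the point of the front with parameter $x$ we assign, on the side ahead, the labels $(-h(x),\beta(x))$. Here $h$ is smooth on $(0,1]$, $h'=1+O(\eps)$, and
\begin{equation}\label{h}
Z_*\,(x+h(x))=\jump z\qquad\text{for }0\le x\le\tfrac18 .
\end{equation}
This is possible by \eqref{small}. We define $\Phi^-,\Psi^-$ on the front by \eqref{forms}. Subtracting the two sides gives
\begin{equation}\label{ahead}
\begin{aligned}
-h'J^-&=J^+-\tfrac12\jump A\frac{dm}{dx},&\qquad
-h'Z^-&=Z^+-\frac{d\jump z}{dx}+\jump{F_-}\frac{dm}{dx},\\
\jump N&=-\tfrac12\jump A\frac{dm}{dy},&\qquad
\jump W&=\frac{d\jump w}{dy}-\jump{F_+}\frac{dm}{dy}.
\end{aligned}
\end{equation}
By \eqref{weak}, \eqref{curve}, \eqref{behind} and \eqref{small}, we obtain
\begin{equation}\label{aheaddata}
J^-=\chi\beta'(1+O(\eps)),\quad Z^-=-\kappa\eps f'+O(\eps^2),\quad N^-=1+O(\eps),\quad W^-=O(\eps^3).
\end{equation}

Near $Q$ these are the data of the old solution. Give the label $y=1$ to the old backward $3$-characteristic from $Q$. Extend the label $x$ smoothly along it to $[-2,-h(1)]$, so that $\eps/2\le J\le5$ and $\int J\,dx\ge3$ there. On this segment $Z=O(\eps^4)$. Let $Y=1$ on $[-2,-h(1)]$, let $Y(-h(x))=\beta(x)$, and put
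\[
D^-=\{-2\le x\le0,\ -1\le y\le Y(x)\}.
\]
We have prescribed $\Phi$ on the whole top boundary. The right boundary consists of the front and the segment $\{x=0,\ y\le0\}$. On this segment $m\ge m_*$, and we take $(X,\Psi)$ from $D^+$. These data are continuous at $P$, since $\jump\Psi\to0$ there. The compatibility condition of Lemma~\ref{lem:exist} holds on the front by \eqref{forms} and the jump condition for mass. So that lemma applies, with $K=0$ and $\vartheta=O(\eps^3)$. By uniqueness, the solution on $D^-$ is the old one for $y\ge\frac34$.

\begin{lemma}\label{lem:pos}
We have $N>0$ on $D^\pm$, and $J>0$ on $D^\pm\setminus\{(0,0)\}$.
\end{lemma}

\begin{proof}
On both domains $N=1+O(\eps)$ and $J_y=\frac{A_z}{2A}ZN+O(1)J$. We integrate downward from the top. If $|x|\le\frac18$, then $Z\le-\kappa\eps/2$, and $J$ starts from a value that is positive unless $x=0$, where it is zero. If $|x|\ge\frac18$, then $J$ starts from a value at least $\eps/C$, while $Z\le C\eps^2$.
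\end{proof}

\subsection{Regularity through the preshock}

\begin{lemma}\label{lem:C2}
The map $X$ is of class $C^{2,\theta}$ on $D^-\cup D^+$.
\end{lemma}

\begin{proof}
We check \eqref{traces} near $P$. Elsewhere the data are smooth. All symbol classes below refer to the parameter $x$ of the front.

\emph{The $1$-wave.} By \eqref{weak} and \eqref{symbol}, $\jump z\in\Sy^1$ and $\jump{S'}\in\Sy^{3-q}$. Hence $\jump{F_-}\in\Sy^1$. By \eqref{ahead} and \eqref{h},
\[
Z^-=Z_*-\frac{\jump{F_-}}{h'}\frac{dm}{dx}\in Z_*+\Sy^q,\qquad J^-\in\Sy^q .
\]
So on both sides $\Phi^\pm-\Phi_*\in\Sy^q$ and $Y'\in\Sy^{q-1}$. Therefore $\Phi_1\in\Sy^{q-1}=\Sy^\theta$ on both sides. It is of class $C^\theta$ and vanishes at $x=0$.

\emph{The $3$-wave.} On $D^+$ the data for $\Psi$ are smooth. On $D^-$ we compare with $D^+$. With all coefficients evaluated at $P$, we have
\[
\jump A\in A_z\jump z+\Sy^2,\quad \jump{F_+}\in\p_zF_+\jump z+\Sy^{3-q},\quad
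\frac{d\jump w}{dy}\in\Sy^{3-q},\quad \frac{dm}{dy}\in-\frac{N_*}{A}+\Sy^1 .
\]
Since $J_*=0$, the definition \eqref{PQ} gives $\cQ_*=\big(\frac12A_z,\,\p_zF_+\big)Z_*N_*/A$. Inserting these facts and \eqref{h} into \eqref{ahead}, we find
\begin{equation}\label{cancel}
\jump\Psi-\cQ_*\,(x+h)\in\Sy^{3-q}.
\end{equation}
Thus the leading part of the jump of $\Psi$ is exactly what the equation $\Psi_x=\cQ$ would produce between the labels $-h$ and $x$.

Along the front, for $y>0$,
\[
\Psi_y^+=\frac{d\Psi^+}{dy}-\frac{dx}{dy}\,\cQ^+,\qquad \Psi_1=\frac{d\Psi^-}{dy}+\frac{dh}{dy}\,\cQ^- .
\]
Here $\cQ^\pm-\cQ_*\in\Sy^1$, and $dx/dy$ and $dh/dy$ lie in $\Sy^{1-q}$. By \eqref{cancel} and \eqref{exponents},
\[
\Psi_y^+-\Psi_1\in\frac{d}{dy}\big(\jump\Psi-\cQ_*(x+h)\big)+\Sy^{2-q}\subset\Sy^{3-2q}=\Sy^{q\theta}.
\]
As a function of $y=x^q$, this difference is $C^\theta$ and vanishes at $0$. By Lemma~\ref{lem:symbol}, $\Psi_y$ is Lipschitz on $D^+$. Since $1/q>\theta$, its trace $\Psi_y^+$ is $C^\theta$ in $y$. For $y<0$, the function $\Psi_1$ is $\Psi_y(0,y)$, computed in $D^+$. Hence $\Psi_1\in C^\theta$ across $y=0$.

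By \eqref{Sreg} and Lemma~\ref{lem:reg}, $X\in C^{2,\theta}$ on each of $D^\pm$. On their common side $x=0$, the values of $X$ and $\Psi$ agree by construction. The functions $\Phi$, and then $\Phi_x$, solve the same linear ODEs in $y$ on the two sides, with the same values at $P$. So they agree too, and the equations match the remaining derivatives.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:birth}}
In rescaled time $Q$ has $t=0$, and by \eqref{curve} $P$ has $t=-1+O(\eps)$. On the bottom $y=-1$ and on the left side $x=-2$ we have $t<-\frac32$. Let $\ti$ be the time $t=-\frac32$.

Each level set of $t$ between $-\frac32$ and $0$ is a graph over $x$, running from the side $y=1$ of $D^-$ to the side $x=1$ of $D^+$. After time $\ts$ it is interrupted between the two copies of the front. Along it $dm/dx=2J/A$, which is positive except at $P$. So $(x,y)\mapsto(m,t)$ parametrizes the region between the backward $3$- and $1$-characteristics from $Q$, and it is one-to-one except that it identifies the two copies of the front. Near these two characteristics the solution is the old one, which we keep outside the region. The jump conditions and \eqref{lax} hold by construction. We obtain a regular shock solution with property 4.

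Property 1 follows from Lemmas~\ref{lem:pos} and~\ref{lem:C2} and from \eqref{Sreg}. A point with $t>\ts$ has $x>0$ if it is in $D^+$, and has $y>0$ if it is in $D^-$. In both cases it depends only on smooth data and smooth entropy, which gives property 3.

The functions $w_t=W/(2N)$ and $S'$ are bounded, and hence so are $\p_rw$ and $\p_rS$. Put $s=t-\ts$ and $\nu=-(A_zZ/2A)_*>0$. By \eqref{JZ}, as $(x,s)\to0$,
\begin{equation}\label{Jasym}
Z=Z_*+o(1),\qquad J(x,t)=(1+o(1))J(x,\ts)-(\nu+o(1))s .
\end{equation}
On each side of the front, both $J$ and $s$ are asymptotic to positive multiples of $|x|^q$. Hence, with $C_\pm>0$,
\begin{equation}\label{Jfront}
J(x,\ts)=(C_\pm+o(1))|x|^q\quad\text{as }x\to0^\pm,\qquad J\asymp s\quad\text{on the front}.
\end{equation}
At time $\ts$ this gives $|m-m_*|\asymp|x|^{\kk}$ and $|z-z_*|\asymp|x|$, which proves property 2. \qed

\medskip
Together with Proposition~\ref{prop:unique} in the appendix, this proves Theorem~\ref{thm:main}.

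\section{Optimality of the exponent}

Consider a solution as in Theorem~\ref{thm:sharp}, and let $m_*>\mf$ be the mass coordinate of its preshock. Particles with $m<\mf$ or $m>m_*$ never meet the front. So the initial data are cold for $m\le\mf$, and the initial entropy satisfies
\[
S_{\rm in}=S_G\ \text{ for }m\ge m_*,\qquad S_G-S_{\rm in}=\jump S\ \text{ for }m\text{ slightly below }m_* .
\]
In particular the gas is hot near $P$. If the data were in $C^{2,\theta'}$ with $\theta<\theta'<1$, then $S_G-S_{\rm in}$ would vanish to order $2+\theta'>\kk$ at $m_*$. Theorem~\ref{thm:sharp} therefore follows from the next statement.

\begin{prop}\label{prop:lower}
If the initial data $(u,\rho,p)$ belong to $C^{2,\theta}$, then
\[
\limsup_{m\uparrow m_*}\frac{S_G(m)-S_{\rm in}(m)}{(m_*-m)^{\kk}}>0 .
\]
\end{prop}

Assume from now on that the data are in $C^{2,\theta}$. We first show that the $3$-family cannot focus at $P$. The change of unknown used for this goes back to Lax \cite{La}; for variable entropy and geometry see \cite{CYZ}.

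\begin{lemma}\label{lem:nofocus}
Near $P$ and for $t<\ts$, the derivative $w_t$ is bounded, and $N\asymp1$ when the $3$-characteristics are labelled by their positions at an earlier time.
\end{lemma}

\begin{proof}
Along $3$-characteristics we have $dz/dm=F_-+2Az_t$, and by \eqref{PQ}
\[
\frac{dw_t}{dm}=-w_t\,(A_zz_t+A_ww_t+uA_r)+z_t\,\p_zF_++w_t\,\p_wF_++u\,\p_rF_+ .
\]
Choose $H(m,r,w,z)$ with $H_z=\frac12A^{-1/2}\p_zF_+$. It can be taken $C^1$, because $S_{\rm in}\in C^2$. For $\Omega=A^{1/2}w_t-H$ the terms containing $z_t$ cancel, and near $P$
\begin{equation}\label{riccati}
\frac{d\Omega}{dm}=A^{-1/2}A_z\,\Omega^2+O(1+|\Omega|),\qquad \frac{d}{dm}\log(A^{-1/2}N)=O(1+|\Omega|).
\end{equation}
The $3$-characteristics that pass to the right of $P$ never meet the front. They remain in the region where the solution is $C^1$ for a fixed time after $\ts$. Since $A_z>0$, \eqref{riccati} forces $\Omega\le C$ on them shortly before $\ts$, for otherwise $\Omega$ would blow up. By continuity, $\Omega\le C$ for $t<\ts$ on their limit from the right, which ends at $P$.

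Choose $T_1<\ts$ so close to $\ts$ that solutions of \eqref{riccati} with $\Omega\le C+1$ at time $T_1$ stay bounded above until $\ts$. This applies to all characteristics near the limiting one. On these, $\Omega$ is also bounded below, by the sign of the quadratic term. The second equation in \eqref{riccati} then gives $N\asymp1$. So these characteristics do not merge, and they fill a neighborhood of $P$ in $\{t<\ts\}$.
\end{proof}

\begin{lemma}\label{lem:cusp}
There is $c_1>0$ such that, for small $\ell>0$,
\[
z(m_*-\ell,\ts)\ge z_*+c_1\ell^{1/\kk},\qquad z(m_*+\ell,\ts)\le z_*,\qquad |w(m_*\pm\ell,\ts)-w_*|\le C\ell .
\]
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the backward domain of dependence, down to time $\ti$, of a short segment of $\{t=\ts\}$ about $P$. The initial $b$ is Lipschitz, being the square root of a nonnegative $C^2$ function. The characteristic speeds are $\pm r^{d-1}\rho^{1+\alpha}b(m)$, so characteristics cannot reach a zero of $b$. Since $b=0$ for $m\le\mf$ and $u,c$ are bounded, $\mathcal T$ is compact, hot, and away from the origin.

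Let $x$ and $-y$ be the initial mass coordinates of the $1$- and $3$-characteristics. On the initial line $x+y=0$, both $\Phi$ and $\Psi$ are $C^{1,\theta}$. By Lemma~\ref{lem:nofocus}, on $\mathcal T\cap\{t<\ts\}$ we have $N\asymp1$ and $W$ bounded. By \eqref{JZ}, $\Phi$ is bounded there as well. So Lemma~\ref{lem:reg} applies. Since $t_y=N\asymp1$, we may use $(x,t)$ as coordinates, and $J(\cdot,t)$ and $Z(\cdot,t)$ are bounded in $C^{1,\theta}$ uniformly for $t<\ts$. In the limit we obtain a nonnegative function $J(\cdot,\ts)\in C^{1,\theta}$. At time $\ts$,
\begin{equation}\label{slice}
\frac{dm}{dx}=\frac{2J}A,\qquad \frac{dz}{dx}=Z+O(J),\qquad \frac{dw}{dx}=O(J).
\end{equation}
Shift $x$ so that the label $0$ arrives at $P$.

If $J(0,\ts)>0$, the solution at time $\ts$ is $C^1$ near $r_*$. By (H2) and (H3) it stays $C^1$ near $P$, contradicting \eqref{lax}. Hence $J(0,\ts)=0$. A nonnegative $C^{1,\theta}$ function has vanishing derivative at its zeros, so $J(x,\ts)\le C|x|^q$.

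The system \eqref{JZ} is linear and $J>0$ for $t<\ts$. Therefore $Z(0,\ts)\ne0$, and the first equation shows that $Z(0,\ts)<0$. Now \eqref{slice} gives $|m-m_*|\le C|x|^{\kk}$, $z_*-z\asymp x$ and $|w-w_*|\le C|m-m_*|$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Suppose that the limit superior is zero. The quantity $m_*-\mm(t)$ is comparable to $t-\ts$. So by \eqref{weak} and $\kk/3=1/q$, we have
\[
\chi=o(s^{1/q})\qquad\text{on }(\ts,\ts+s],\quad\text{as }s\to0 .
\]
Note also that $s=o(s^{1/q})$. We work at times in $[\ts,\ts+s]$ and within distance $O(s)$ of $P$.

The sources $F_\pm$ are bounded on both sides of the front. A backward $3$-characteristic crosses the front at most once, and there $\jump w=O(\chi^3)=o(s)$. By Lemma~\ref{lem:cusp}, it follows that $w=w_*+O(s)$. Likewise $S=S_*+O(s)$ and $r=r_*+O(s)$.

By \eqref{lax}, a $1$-characteristic that reaches the front from behind was at some $m\ge m_*$ at time $\ts$. Along it $z$ changes by $O(s)$, so $z^+\le z_*+O(s)$ by Lemma~\ref{lem:cusp}. The speed $-1/A$ is increasing in $z$. We conclude that
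\begin{equation}\label{upper}
z^-\le z_*+o(s^{1/q}),\qquad \dot\mm<-1/A^-\le-1/A_*+o(s^{1/q}).
\end{equation}

Now take the $1$-characteristic from $(m_*-\ell,\ts)$, and let $s=L\ell^{q/\kk}$ with $L$ a large constant. Then $s^{1/q}$ is comparable to $\ell^{1/\kk}$, and $\ell\ll s$. As long as this characteristic is ahead of the front, Lemma~\ref{lem:cusp} gives
\begin{equation}\label{lower}
z\ge z_*+\tfrac12c_1\ell^{1/\kk},\qquad \frac{dm}{dt}\ge-1/A_*+c_2\ell^{1/\kk},
\end{equation}
where $c_2>0$ is independent of $L$ and $\ell$ is small. By \eqref{upper}, its distance to the front, which starts at $\ell$, decreases at rate at least $\frac12c_2\ell^{1/\kk}$. Since $s\,\ell^{1/\kk}=L\ell$, it meets the front before time $\ts+s$ if $L>2/c_2$. At the meeting point the first inequalities of \eqref{upper} and \eqref{lower} contradict each other for small $\ell$.
\end{proof}

\appendix
\section{Uniqueness}

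\begin{prop}\label{prop:unique}
The solution constructed in Section~\ref{sec:birth} has property 5 of Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
Tildes denote a second regular shock solution with the same data. In this proof $\delta\varphi=\tilde\varphi-\varphi$.

\emph{Step 1: The preshock and the region ahead.} Unshocked gas with $m\le\mf$ has no pressure, so it stays at rest in both solutions. For $m>\mf$ the gas is hot and characteristics do not reach $\mf$, so (H2) applies. Hence the solutions agree until one of them forms a shock.

The second solution cannot form its shock before $\ts$. In hot gas this is excluded by (H3). A front entering cold gas has density ratio $\frac{\gamma+1}{\gamma-1}$, which contradicts continuity at the preshock. Since our solution is not $C^1$ at $P$, the two preshocks coincide.

By (H2), a $1$-characteristic ahead of the fronts carries the same values in both solutions until it meets one of the fronts. So the solutions agree ahead of both fronts. They also agree to the right of the $3$-characteristic from $P$.

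\emph{Step 2: Short times after $\ts$.} Let $s=t-\ts$. Let $\cE(t)$ be the supremum of $|\delta w|+|\delta S|$ over points behind both fronts, up to time $t$. In both solutions, label the $1$-characteristics at time $\ts$ by the $x$ of Section~\ref{sec:birth}. The assumed bounds on $w$ and $S$ give \eqref{JZ}, and hence \eqref{Jasym}, for both solutions. As $J>0$ off the front, each small label $x\neq0$ is absorbed within time $O(|x|^q)$. So each point off the front near $P$ has a label, positive behind and negative ahead.

Fix a label $x>0$ that has not been absorbed in either solution, and let $\Delta$ denote differences at this label. Along the characteristic,
\[
dm=-\frac{dt}A,\qquad dr=(u-c)\,dt,\qquad dz=-\frac\sigma{2\gamma}\,dS+(d-1)\frac{uc}r\,dt ,
\]
and $\sigma,S$ are Lipschitz in $t$. The one of the two positions that lies further right is behind both fronts, so $|\Delta w|+|\Delta S|\le\cE+C|\Delta m|$. Integrating the term $\sigma\,d\Delta S$ by parts and using Gr\"onwall's inequality, we get
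\begin{equation}\label{label}
|\Delta z|\le C\cE,\qquad |\Delta m|+|\Delta r|\le Cs\cE .
\end{equation}

Let $x_\pm(t)$ be the labels that arrive at our front at time $t$. By \eqref{Jasym} and \eqref{Jfront}, there is $\eta>0$ such that $J\ge s/C$ in both solutions whenever $\pm x\ge(1-\eta)|x_\pm(t)|$. Take a point $m$ behind our front and a point $\tilde m$ behind the other, at the same time, with labels $x$ and $\tilde x$. Compare the two solutions at the larger label by \eqref{label}. Between the two labels, use the solution to which the smaller label belongs. The mean of $J$ over this interval is at least $s/C$, because $x\ge x_+(t)$. Hence
\begin{equation}\label{mono}
\tilde z(\tilde m)-z(m)=-\Lambda\,(\tilde m-m)+O(\cE),\qquad\text{with }0<\Lambda\le C/s .
\end{equation}
The same argument ahead of the fronts gives \eqref{mono} with no error term. In particular $|\delta z|\le C\cE$ and $|\delta r|\le Cs\cE$ behind both fronts.

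The speed $\dot\mm$ of a weak shock is a smooth function of $(z^+,z^-,w^-,S^-,r)$. Its derivatives in $z^+$ and $z^-$ both equal $A_z/(2A^2)>0$ at zero strength. The traces of $w^-,S^-,r$ differ by $O(|\delta\mm|)$. So the terms with $\Lambda$ have a favorable sign, and
\[
\frac d{dt}|\delta\mm|\le C(\cE+|\delta\mm|).
\]
Thus $|\delta\mm|\le Cs\cE$, and by \eqref{mono} the traces $z^\pm$ differ by $O(\cE)$. The jumps $\jump w$ and $\jump S$ are cubic in $\jump z=o(1)$. Therefore $|\delta w|+|\delta S|=o(1)\cE$ on whichever front lies further right.

Since $S_t=0$, we get $|\delta S|=o(1)\cE$ behind both fronts. Along our $3$-characteristics,
\[
d\,\delta w=\frac\sigma{2\gamma}\,d\,\delta S+O(\cE)\,dt ,
\]
and $\sigma$ has bounded variation there, because $dz=Z\,dx+O(dt)$ with $x$ monotone. Integrating by parts gives $|\delta w|=o(1)\cE$. Hence $\cE\le o(1)\cE$, and the solutions agree for a short time after $\ts$.

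\emph{Step 3: Later times.} Suppose that they agree up to $t_0>\ts$, and let $s=t-t_0$ be small. Both are now $C^1$ up to their fronts. Let $\cE(t)$ be the supremum of $|\delta(u,p,S,r)|$ behind both fronts, up to time $t$. The quantities $\delta u\mp\delta p/(\rho c)$ have derivatives $O(\cE)$ along our $1$- and $3$-characteristics respectively. By \eqref{lax}, backward $1$-characteristics stay behind both fronts, so $\delta u-\delta p/(\rho c)=O(s\cE)$.

In terms of the mass flux $j=|\dot\mm|r^{1-d}$, the jump conditions give
\[
p^+=\frac{j^2/\rho^--\alpha p^-}{1+\alpha},\qquad u^+=u^--\frac{j/\rho^--\gamma p^-/j}{1+\alpha},
\]
also when $p^-=0$. Thus $\p_jp^+>0$ and $\p_ju^+<0$, so the combination $\delta u-\delta p/(\rho c)$ controls $\delta j$. We obtain $|\delta\dot\mm|\le C(s\cE+|\delta\mm|)$. Hence the fronts, their speeds and all traces differ by $O(s\cE)$. Integrating along $3$-characteristics and particle paths gives $\cE\le Cs\cE$. So the solutions agree beyond $t_0$, and therefore for all times.
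\end{proof}

\end{document}
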